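\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\I}{\mathbb{I}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of the Convergence Theorem\\ for Bivariate Archimax Copulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dietrich and Trutschnig recently showed that, for bivariate Archimax copulas other than the minimum copula, uniform convergence is equivalent both to convergence of the transformed generators and Pickands dependence functions and to weak convergence of almost all conditional distributions. We give a short proof of this theorem in its full generality. An inequality on the diagonal shows that the \emph{untransformed} parameters of a convergent sequence are relatively compact. These parameters are convex, so their derivatives converge along subsequences, and the chain rule gives convergence of the conditional distributions. The identifiability theorem, which is needed to compare different subsequences, follows from a change of variables.
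\end{abstract}

\section{Introduction}

Extreme-value copulas describe the limiting dependence of componentwise maxima. Cap\'era\`a, Foug\`eres and Genest \cite{CFG} placed them, together with the Archimedean copulas, in the Archimax family $\mathcal{C}_{am}$, whose members $C_{\psi,A}$ are built from a convex generator $\psi$ and a Pickands dependence function $A$. The pair $(\psi,A)$ is not determined by the copula, because a power can be moved from one function to the other. Under a regular variation assumption, this was shown to be the only ambiguity, apart from scaling, in \cite{CFN}.

Convergence of Archimedean copulas was characterized in \cite{CS}. Kasper, Fuchs and Trutschnig \cite{KFT} then proved that, within the Archimedean and within the extreme-value family, uniform convergence forces almost all conditional distributions to converge weakly. Dietrich and Trutschnig \cite{DT} treated the whole Archimax family. They fixed the free power by means of Kendall's $\tau$ and showed that the resulting transformed pair $(\tilde\psi,\tilde A)$ is identifiable \cite[Theorem 1]{DT}. Their main result \cite[Theorem 2]{DT}, restated as Theorem \ref{thm:main} below, is the equivalence of five notions of convergence in $\mathcal{C}_{am}$. It turns every uniformly consistent estimator with values in $\mathcal{C}_{am}$ into a consistent estimator of $(\tilde\psi,\tilde A)$ and of the conditional distributions.

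The proof in \cite{DT} works with the transformed pair. Convergence of $\tilde\psi_n$ is deduced from the formula for the Kendall distribution function of an Archimax copula \cite{CFG,D}, from the weak continuity of Kendall distribution functions, and from the Archimedean case \cite{KFT}. Separate estimates give convergence of $\tilde A_n$. The Markov kernel found in \cite{D} is then rewritten in terms of $(\tilde\psi,\tilde A)$, and its two factors are studied one after the other. Since $\tilde A$ is in general not convex, convergence of its derivatives requires a further argument.

The aim of this note is to show that these steps can be avoided by staying with the convex pair $(\psi,A)$. The key is the inequality
\[
\psi(2z)\le C_{\psi,A}(\psi(z),\psi(z)),
\]
which prevents the generators of a convergent sequence from degenerating. We use no Kendall distribution functions, no level curves and no derivatives of $\tilde A$, and the Archimedean case is obtained along the way instead of being assumed.

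Some ingredients are borrowed. Convexity was recognized as the source of weak conditional convergence in \cite{KFT}. Convergent subsequences of Pickands dependence functions already appear in \cite[Lemma 9]{DT}; what we add is compactness of the generators, which lets one subsequence argument carry the whole proof. The origins of the formulas in Section \ref{sec:ident} are given in Remark \ref{rem:credit}.

Section \ref{sec:notation} fixes notation and lists the textbook facts that we use. Section \ref{sec:ident} proves identifiability, and Section \ref{sec:conv} proves the convergence theorem.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{General notation and conventions}

Put $\I=[0,1]$ and $M(x,y)=\min\{x,y\}$. ``Almost every'' refers to Lebesgue measure $\lambda$ or $\lambda_2$. The uniform distance of copulas is denoted by $d_\infty$; since copulas are $1$-Lipschitz in each variable, their pointwise convergence is automatically uniform. A Markov kernel $K_C$ of a copula $C$ is a regular conditional distribution of the second coordinate given the first. Thus $C(x,y)=\int_0^xK_C(u,[0,y])\dd u$, and hence
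\begin{equation}\label{eq:kernel}
K_C(x,[0,y])=\partial_1C(x,y)\qquad\text{for almost every }(x,y)\in\I^2 .
\end{equation}
Writing $\Delta(x,y)=|K_B(x,[0,y])-K_C(x,[0,y])|$, the metrics of \cite{T} are
\[
D_p(B,C)=\Big(\int_{\I^2}\Delta^p\dd\lambda_2\Big)^{1/p}\quad(1\le p<\infty),\qquad
D_\infty(B,C)=\sup_{y\in\I}\int_0^1\Delta(x,y)\dd x .
\]
Copulas $C_n$ converge \emph{weakly conditional} to $C$ if $K_{C_n}(x,\cdot)\to K_C(x,\cdot)$ weakly for almost every $x$. We need two standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:tau} Kendall's $\tau$ of any copula is $\tau(C)=1-4\int_{\I^2}\partial_1C\,\partial_2C\dd\lambda_2$. It is $d_\infty$-continuous, and $\tau(C)<1$ unless $C=M$ (see \cite[Section 5.1]{N}).
\item\label{F:convex} Let finite convex functions $f_n$ converge pointwise to a finite function $f$ on an open convex set $U\subseteq\mathbb{R}^d$, and let $z_n\to z$ in $U$. Then $\nabla f_n(z_n)\to\nabla f(z)$, provided that these gradients exist (see \cite[Theorem 24.5]{R}).
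\end{enumerate}
We also use that a convex function of one variable is differentiable outside a countable set.

\subsection{Preliminaries on Archimax copulas}

A \emph{generator} is a continuous, non-increasing function $\psi\colon[0,\infty)\to\I$ with $\psi(0)=1$ and $\psi(\infty)=0$ that is strictly decreasing on $\{\psi>0\}$. For convex $\psi$ the last condition follows from the others. The inverse of $\psi$ on $\{\psi>0\}$ is denoted by $\varphi\colon(0,1]\to[0,\infty)$, and indices are inherited from $\psi$. Generators may have zeros. Applying \cite[Lemmas 2.11 and 21.2]{V} to the continuous distribution functions $1-\psi_n$, $1-\psi$ and their continuous quantile functions gives a third standard fact.

\begin{enumerate}[label=(F\arabic*),start=3]
\item\label{F:inverse} For generators $\psi,\psi_1,\psi_2,\ldots$ the following are equivalent: $\psi_n\to\psi$ pointwise; $\psi_n\to\psi$ uniformly; $\varphi_n\to\varphi$ pointwise on $(0,1]$.
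\end{enumerate}

Let $\Psi$ be the set of convex generators with $\psi(1)=\frac12$. For $\psi\in\Psi$ the function $\varphi$ is convex and strictly decreasing. In particular it is Lipschitz on $[u,1]$ for each $u>0$, and $\varphi'<0$ wherever this derivative exists in $(0,1)$.

Let $\mathcal{A}$ be the set of \emph{Pickands dependence functions}, that is, of convex functions $A$ on $\I$ with $A_M\le A\le1$, where $A_M(t)=\max\{t,1-t\}$. They are $1$-Lipschitz, so $\mathcal{A}$ is compact in the uniform norm. By convexity, $A(\frac12)>\frac12$ unless $A=A_M$. For $\psi\in\Psi$ and $A\in\mathcal{A}$ set
\begin{equation}\label{eq:def}
\ell_A(s,t)=(s+t)\,A\Big(\frac{s}{s+t}\Big),\qquad
C_{\psi,A}(x,y)=\psi\big(\ell_A(\varphi(x),\varphi(y))\big),\quad x,y\in(0,1),
\end{equation}
with $\ell_A(0,0)=0$. The function $\ell_A$ is convex and homogeneous of degree one on $[0,\infty)^2$, and $\max\{s,t\}\le\ell_A(s,t)\le s+t$. Its partial derivatives therefore lie in $[0,1]$. The function $C_{\psi,A}$ extends to a copula \cite{CFG}, and these \emph{Archimax copulas} form the family $\mathcal{C}_{am}$. The choice $A=A_M$ gives $M$, the choice $A=1$ gives the Archimedean copulas, and $\psi(z)=2^{-z}$ gives the extreme-value copula $C_A$. We write $\tau_A=\tau(C_A)$.

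For $A\ne A_M$ put $\alpha=1-\tau_A>0$. The \emph{transformed functions} of the pair $(\psi,A)$ are
\begin{equation}\label{eq:tilde}
\tilde\psi(z)=\psi(z^{\alpha}),\qquad\tilde\varphi=\varphi^{1/\alpha},\qquad
\tilde A(t)=\ell_A\big(t^\alpha,(1-t)^\alpha\big)^{1/\alpha}.
\end{equation}
In \cite{DT} they are called $(\psi)_{1-\tau_A}$, $(\varphi)_{1-\tau_A}$ and $(A)_{1-\tau_A}$. Clearly $\tilde\psi$ is a generator with inverse $\tilde\varphi$.

Formula \eqref{eq:def} makes sense for any generator and any continuous positive function $A$. In this generality, \ref{F:inverse} shows that
\begin{equation}\label{eq:cont}
\psi_n\to\psi\text{ and }A_n\to A\text{ uniformly}\quad\Longrightarrow\quad C_{\psi_n,A_n}\to C_{\psi,A}\text{ pointwise on }(0,1)^2 .
\end{equation}
Moreover, homogeneity gives $\ell_{\tilde A}(s,t)=\ell_A(s^\alpha,t^\alpha)^{1/\alpha}$, so that
\begin{equation}\label{eq:same}
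C_{\tilde\psi,\tilde A}=C_{\psi,A}.
\end{equation}

\subsection{Partial derivatives of Archimax copulas}

In view of \eqref{eq:kernel}, the chain rule is all we need to know about Markov kernels.

\begin{lemma}\label{lem:chain}
Let $\psi\in\Psi$, $A\in\mathcal{A}$ and $\ell=\ell_A$, and let $\varphi$ be differentiable at $x\in(0,1)$. Then, for all but countably many $y\in(0,1)$, the function $\ell$ is differentiable at $w=(\varphi(x),\varphi(y))$ and $\psi$ is differentiable at $\ell(w)$. For these $y$,
\begin{equation}\label{eq:chain}
\partial_1C_{\psi,A}(x,y)=\psi'(\ell(w))\,\partial_1\ell(w)\,\varphi'(x).
\end{equation}
The same holds with the two variables interchanged.
\end{lemma}

\begin{proof}
Put $s=\varphi(x)$. The map $y\mapsto s/(s+\varphi(y))$ is injective and $A$ is differentiable outside a countable set, which proves the claim about $\ell$. The convex function $\ell(s,\cdot)$ attains its minimum $s$ at $0$, so it takes every other value at most once. Since $\psi$ is differentiable outside a countable set, and is differentiable at $s$ because $\varphi'(x)\ne0$, the claim about $\psi$ follows.
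\end{proof}

\section{Identifiability in $\mathcal{C}_{am}$}\label{sec:ident}

We recover $\tilde\varphi$ from the copula by restricting the integral in \ref{F:tau} to the sets $\{C>u\}$.

\begin{lemma}\label{lem:J}
Let $\psi\in\Psi$, $A\in\mathcal{A}$ and $C=C_{\psi,A}$. For every $u\in(0,1)$,
\[
J_C(u):=\int_{\{C>u\}}\partial_1C\,\partial_2C\dd\lambda_2=(1-\tau_A)\int_u^1\frac{\varphi(v)}{|\varphi'(v)|}\dd v .
\]
\end{lemma}

\begin{proof}
Write $\ell=\ell_A$, and let $\nu$ be the measure on $[0,\infty)^2$ with density $\partial_1\ell\,\partial_2\ell$. This density is bounded and homogeneous of degree zero. Hence $\nu(\{\ell<r\})=c\,r^2/2$ for all $r>0$, with a finite constant $c$ that depends only on $A$.

By Lemma \ref{lem:chain}, the integrand of $J_C$ equals $\psi'(\ell(w))^2\,\partial_1\ell(w)\,\partial_2\ell(w)\,\varphi'(x)\varphi'(y)$ almost everywhere. The substitutions $s=\varphi(x)$ and $t=\varphi(y)$ absorb the last two factors and map $\{C>u\}$ onto $\{\ell<\varphi(u)\}$. Thus
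\[
J_C(u)=\int_{\{\ell<\varphi(u)\}}\psi'(\ell)^2\dd\nu
=c\int_0^{\varphi(u)}\psi'(r)^2\,r\dd r
=c\int_u^1\frac{\varphi(v)}{|\varphi'(v)|}\dd v ,
\]
where the last step substitutes $r=\varphi(v)$. To find $c$, take $\psi(z)=2^{-z}$ and let $u\downarrow0$. By \ref{F:tau} the left-hand side tends to $(1-\tau_A)/4$, while the right-hand side tends to $-c\int_0^1v\log v\dd v=c/4$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1]{DT}}]\label{thm:ident}
Let $\psi_1,\psi_2\in\Psi$ and $A_1,A_2\in\mathcal{A}\setminus\{A_M\}$. Then $C_{\psi_1,A_1}=C_{\psi_2,A_2}$ if and only if $\tilde\psi_1=\tilde\psi_2$ and $\tilde A_1=\tilde A_2$.
\end{theorem}

\begin{proof}
Sufficiency follows from \eqref{eq:same}. For necessity we express $\tilde\varphi$ and $\tilde A$ through $C=C_{\psi,A}$. Lemma \ref{lem:J} gives $J_C'=(1-\tau_A)\varphi/\varphi'=1/(\log\tilde\varphi)'$ almost everywhere. As $\log\tilde\varphi$ is locally Lipschitz on $(0,1)$ and vanishes at $\frac12$,
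\begin{equation}\label{eq:recphi}
\log\tilde\varphi(x)=\int_{1/2}^x\frac{\mathrm{d}u}{J_C'(u)},\qquad x\in(0,1).
\end{equation}
So $C$ determines $\tilde\varphi$ and $\tilde\psi$. For $t\in(0,1)$, equation \eqref{eq:same} yields
\begin{equation}\label{eq:recA}
\tilde\psi(\tilde A(t))=C\big(\tilde\psi(t),\tilde\psi(1-t)\big).
\end{equation}
The right-hand side is positive, because both arguments exceed $\frac12$ and $C(x,y)\ge x+y-1$. Applying $\tilde\varphi$ therefore recovers $\tilde A(t)$. Finally, $\tilde A(0)=\tilde A(1)=1$.
\end{proof}

\begin{remark}\label{rem:credit}
The Kendall distribution function of $C_{\psi,A}$ is known to be $u+(1-\tau_A)\varphi(u)/|\varphi'(u)|$ \cite{CFG,D}, so it equals $u-J_C'(u)$ almost everywhere. Lemma \ref{lem:J} is thus an integrated counterpart of that formula, and \eqref{eq:recphi} corresponds to the inversion formula of Genest and Rivest \cite{GR}. The advantage of $J_C$ is that it is a Lebesgue integral, so the singular part of the copula needs no attention. Identity \eqref{eq:recA} is also used in \cite[Lemma 8]{DT}.
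\end{remark}

\section{Convergence of bivariate Archimax copulas}\label{sec:conv}

\begin{theorem}[{\cite[Theorem 2]{DT}}]\label{thm:main}
Let $\psi,\psi_1,\psi_2,\ldots\in\Psi$ and $A,A_1,A_2,\ldots\in\mathcal{A}\setminus\{A_M\}$, and put $C=C_{\psi,A}$ and $C_n=C_{\psi_n,A_n}$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\tilde\psi_n\to\tilde\psi$ uniformly on $[0,\infty)$ and $\tilde A_n\to\tilde A$ uniformly on $\I$;
\item $\tilde\varphi_n\to\tilde\varphi$ pointwise on $(0,1]$ and $\tilde A_n\to\tilde A$ uniformly on $\I$;
\item $d_\infty(C_n,C)\to0$;
\item $D_p(C_n,C)\to0$ for every $p\in[1,\infty]$;
\item $C_n\to C$ weakly conditional.
\end{enumerate}
\end{theorem}

The proof rests on the following compactness lemma. Its condition on the diagonal is the classical one that singles out the Archimedean copulas among the associative ones (see \cite[Section 4.1]{N}).

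\begin{lemma}\label{lem:compact}
Let $\psi_n\in\Psi$ and $A_n\in\mathcal{A}$, and suppose that $C_n=C_{\psi_n,A_n}$ converges uniformly to a copula $C$ with $C(x,x)<x$ for all $x\in(0,1)$. Then there are $\psi_*\in\Psi$ and $A_*\in\mathcal{A}\setminus\{A_M\}$ with $C=C_{\psi_*,A_*}$ such that, along a subsequence, $\psi_n\to\psi_*$ and $A_n\to A_*$ uniformly.
\end{lemma}

\begin{proof}
By compactness of $\mathcal{A}$ and Helly's selection theorem, there is a subsequence along which $A_n\to A_*\in\mathcal{A}$ uniformly and $\psi_n\to\psi_*$ pointwise. The limit $\psi_*$ is non-increasing and convex, hence continuous on $(0,\infty)$, and it satisfies $\psi_*(0)=1$ and $\psi_*(1)=\frac12$. For $z>0$,
\[
\psi_n(2z)\le\psi_n\big(2A_n(\tfrac12)z\big)=C_n(\psi_n(z),\psi_n(z)),
\]
where all three terms vanish if $\psi_n(z)=0$. In the limit we get
\[
\psi_*(2z)\le C(\psi_*(z),\psi_*(z)).
\]
Letting $z\downarrow0$ and $z\to\infty$ shows that both $q=\psi_*(0+)$ and $q=\psi_*(\infty)$ satisfy $q\le C(q,q)$, and therefore belong to $\{0,1\}$. Since $\psi_*(1)=\frac12$, this means $\psi_*(0+)=1$ and $\psi_*(\infty)=0$. Hence $\psi_*\in\Psi$, and $\psi_n\to\psi_*$ uniformly by \ref{F:inverse}. Now \eqref{eq:cont} gives $C=C_{\psi_*,A_*}$, and $A_*\ne A_M$ because $C\ne M$.
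\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assertions (i) and (ii) are equivalent by \ref{F:inverse}, and (i) implies (iii) by \eqref{eq:cont} and \eqref{eq:same}.

The implications (v)$\Rightarrow$(iv)$\Rightarrow$(iii) hold for arbitrary copulas \cite{T}; we recall why. Under (v), dominated convergence gives $D_p(C_n,C)\to0$ for $p<\infty$. The functions $y\mapsto\int_0^1|K_{C_n}(x,[0,y])-K_C(x,[0,y])|\dd x$ then tend to $0$ in $L^1$. They are $2$-Lipschitz, so they tend to $0$ uniformly, which is the case $p=\infty$. Finally, $d_\infty\le D_\infty$.

It remains to deduce (ii) and (v) from (iii). Since $A(\frac12)>\frac12$, we have
\[
C(x,x)=\psi\big(2A(\tfrac12)\varphi(x)\big)<x,\qquad x\in(0,1).
\]
By Lemma \ref{lem:compact}, every subsequence therefore contains a further subsequence along which $(\psi_n,A_n)$ converges uniformly to a pair $(\psi_*,A_*)\in\Psi\times(\mathcal{A}\setminus\{A_M\})$ with $C_{\psi_*,A_*}=C$. Call such a subsequence \emph{good}. The limit pair may depend on the subsequence, but by Theorem \ref{thm:ident} it always satisfies
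\begin{equation}\label{eq:star}
\tilde\varphi_*=\tilde\varphi,\qquad\tilde A_*=\tilde A .
\end{equation}
Along a good subsequence, $\varphi_n\to\varphi_*$ pointwise on $(0,1]$ by \ref{F:inverse}, and $\ell_n:=\ell_{A_n}$ converges to $\ell_*:=\ell_{A_*}$ uniformly on bounded sets.

\smallskip
\emph{Proof of (ii).} It suffices to prove convergence along every good subsequence. There $C_{A_n}\to C_{A_*}$, so $1-\tau_{A_n}\to1-\tau_{A_*}>0$ by \ref{F:tau}. The map $(z,a)\mapsto z^a$ is uniformly continuous on compact subsets of $[0,\infty)\times(0,\infty)$. Hence \eqref{eq:tilde} shows that $\tilde\varphi_n\to\tilde\varphi_*$ pointwise and $\tilde A_n\to\tilde A_*$ uniformly. By \eqref{eq:star} these are the required limits.

\smallskip
\emph{Proof of (v).} By \eqref{eq:kernel} and Fubini's theorem, almost every $x\in(0,1)$ has the following two properties: all of $\varphi,\varphi_1,\varphi_2,\ldots$ are differentiable at $x$, and for almost every $y$ the identity in \eqref{eq:kernel} holds for all of $C,C_1,C_2,\ldots$ Fix such an $x$. As $x$ has been chosen independently of any subsequence, it suffices to prove that $K_{C_n}(x,\cdot)\to K_C(x,\cdot)$ weakly along every good subsequence.

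By \eqref{eq:star}, $\varphi_*$ is a positive power of $\varphi$, so it too is differentiable at $x$. Lemma \ref{lem:chain} thus applies at $x$ to $(\psi_*,A_*)$ and to every $(\psi_n,A_n)$. For $y\in(0,1)$ the points $w_n=(\varphi_n(x),\varphi_n(y))$ tend to $w_*=(\varphi_*(x),\varphi_*(y))\in(0,\infty)^2$, and $\ell_n(w_n)\to\ell_*(w_*)>0$. Applying \ref{F:convex} to the convex functions $\psi_n$, $\ell_n$ and $\varphi_n$, we obtain for almost every $y$
\begin{align*}
K_{C_n}(x,[0,y])&=\psi_n'(\ell_n(w_n))\,\partial_1\ell_n(w_n)\,\varphi_n'(x)\\
&\longrightarrow\psi_*'(\ell_*(w_*))\,\partial_1\ell_*(w_*)\,\varphi_*'(x)=K_C(x,[0,y]).
\end{align*}
Distribution functions that converge to a distribution function on a dense set converge weakly, and (v) follows.
\end{proof}

\begin{remark}
Generators with zeros need no separate treatment, because \ref{F:convex} is applied to $\psi_n$ on the whole half-line $(0,\infty)$. Taking $A_n=A=1$ recovers the equivalence of uniform convergence, convergence of the generators and weak conditional convergence for Archimedean copulas \cite[Theorem 4.2]{KFT}. Lemma \ref{lem:compact} also shows that a uniform limit $C$ of Archimax copulas is itself Archimax whenever $C(x,x)<x$ on $(0,1)$.
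\end{remark}

\begin{thebibliography}{99}

\bibitem{CFG} P. Cap\'era\`a, A.-L. Foug\`eres, C. Genest, Bivariate distributions with given extreme value attractor, \emph{J. Multivariate Anal.} 72 (2000) 30--49.

\bibitem{CS} A. Charpentier, J. Segers, Convergence of Archimedean copulas, \emph{Statist. Probab. Lett.} 78 (2008) 412--419.

\bibitem{CFN} S. Chatelain, A.-L. Foug\`eres, J. G. Ne\v{s}lehov\'a, Inference for Archimax copulas, \emph{Ann. Statist.} 48 (2020) 1025--1051.

\bibitem{D} N. Dietrich, On bivariate Archimax copulas: Level sets, mass distributions and related results, arXiv:2506.17045.

\bibitem{DT} N. Dietrich, W. Trutschnig, Identifiability, convergence and nonparametric estimation of bivariate Archimax copulas, arXiv:2607.19087.

\bibitem{GR} C. Genest, L.-P. Rivest, Statistical inference procedures for bivariate Archimedean copulas, \emph{J. Amer. Statist. Assoc.} 88 (1993) 1034--1043.

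\bibitem{KFT} T. M. Kasper, S. Fuchs, W. Trutschnig, On weak conditional convergence of bivariate Archimedean and Extreme Value copulas, and consequences to nonparametric estimation, \emph{Bernoulli} 27 (2021) 2217--2240.

\bibitem{N} R. B. Nelsen, \emph{An Introduction to Copulas}, 2nd ed., Springer, 2006.

\bibitem{R} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{T} W. Trutschnig, On a strong metric on the space of copulas and its induced dependence measure, \emph{J. Math. Anal. Appl.} 384 (2011) 690--705.

\bibitem{V} A. W. van der Vaart, \emph{Asymptotic Statistics}, Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
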